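\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\w}[1]{\mathtt{#1}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Disc}{Disc}
\numberwithin{equation}{section}

\title{All-Loop Sequences in Planar $\mathcal{N}=4$ Super Yang-Mills Theory from the Flux Tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symbol of the three-gluon stress-tensor form factor in planar $\mathcal N=4$ super Yang-Mills theory contains sequences of words made of a fixed prefix and a growing run of one letter. For prefixes of up to eight letters, their coefficients have been fitted to a double factorial times a polynomial in the loop order. We derive this form for every prefix and every loop order, assuming the standard adjacency relations, antipodal duality and the flux-tube operator product expansion. We also compute the leading coefficient of every polynomial, without fitting, as a product of explicit transfer matrices. This gives an exact recursion relation for each sequence. In addition, we find new sequences with a growing initial run, and a Bessel-function identity for words with two growing runs. Finally, we prove a conjectured family of two-term relations, as well as a recursion recently observed for the form factor of $\mathrm{tr}\,\phi^3$.
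\end{abstract}

\section{Introduction}

Few scattering amplitudes in four dimensions are known well enough for their dependence on the loop order to be studied. Planar $\mathcal N=4$ super Yang-Mills (SYM) theory supplies the best examples, among them the three-gluon form factor of the chiral stress tensor \cite{BTY}. Its $L$-loop symbol \cite{GSVV} is a sum of words of length $2L$ in six letters $\w a,\dots,\w f$. The symbol was bootstrapped through eight loops in Refs.~\cite{DMW,DGMW}, and recently through eleven loops in Ref.~\cite{He}. At all these orders it obeys antipodal duality \cite{Antipodal}: read backwards, it is the symbol of the maximally helicity violating (MHV) six-gluon amplitude on its parity-preserving surface.

Cai, Charton, Cranmer, Dixon, Merz and Wilhelm \cite{Cai} discovered all-loop patterns in the eight-loop data. For a prefix $\w X$ of length $m\le 8$, they fitted the coefficient of $\w{Xf\dots f}$ to a double factorial times a polynomial in $L$ of degree $\lceil m/2\rceil-1$. They also found recursion relations for several of these sequences, and asked for a derivation from first principles. Dixon and Li \cite{DL} later observed a recursion for the leading discontinuity of the $\mathrm{tr}\,\phi^3$ form factor, which involves two letters. To our knowledge, all of these patterns have remained empirical.

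In this paper, we derive the sequences for all $m$ and $L$. The starting point is that a final run of $\w f$'s is antipodally dual to an iterated collinear discontinuity of the \emph{six-gluon} amplitude. Such discontinuities are controlled by the flux-tube operator product expansion (OPE) \cite{AGMSV,GMSV,DDH}. The double factorial comes from the exponentiated one-loop double logarithm, and the degree of the polynomial from the fact that the remainder function has at most $L-1$ logarithms at $L$ loops.

The OPE also supplies numbers that so far had to be fitted. We obtain the leading coefficient of the polynomial for an arbitrary word in all six letters, and from it a recursion relation with no undetermined constants. Our results are derived from the standard all-loop assumptions of the bootstrap, which we list explicitly and do not prove.

We collect these assumptions in Sec.~\ref{sec:ff}. Sec.~\ref{sec:linear} concerns two-term relations. The all-loop sequences are presented in Sec.~\ref{sec:seq} and their recursion relations in Sec.~\ref{sec:rec}, and Sec.~\ref{sec:concl} lists open problems. The proofs are given in four appendices.

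\section{The form factor, the amplitude and their symbols}\label{sec:ff}

Let $\cF=1+\sum_L g^{2L}\cF^{(L)}$ be the BDS-like normalized form factor, where $g^2=N_cg_{\rm YM}^2/(16\pi^2)$. It depends on ratios $u,v,w$ with $u+v+w=1$. As in Ref.~\cite{Cai}, we use the letters
\begin{equation}
a=\sqrt{\frac{u}{vw}},\quad b=\sqrt{\frac{v}{wu}},\quad c=\sqrt{\frac{w}{uv}},\quad
d=\frac{1-u}{u},\quad e=\frac{1-v}{v},\quad f=\frac{1-w}{w}.
\end{equation}
We work at symbol level, dropping $\pi$ and zeta values, and use the same name for a function and its symbol. At one loop,
\begin{equation}\label{oneloop}
\cF^{(1)}=-2\,(\w{bd}+\w{cd}+\w{ce}+\w{ae}+\w{af}+\w{bf}).
\end{equation}
The coefficient of a word $\w W$ of length $2L$ is $c(\w W)$, or $c_L(\w W)$. We set it to zero for odd length and extend it linearly to sums of words. An equation $\w W=\w W'$ between such sums means that $c(\w{XWY})=c(\w X\w W'\w Y)$ for all $\w X$ and $\w Y$.

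\subsection{Adjacency constraints and antipodal duality}

Let $\w s=\w a+\w b+\w c$. Our first assumption is a subset of the pair and triple relations of Ref.~\cite{DGMW}.
\begin{itemize}
\item[(i)] The relations $\w{ad}=\w{da}=\w{de}=0$, $\w{sa}=\w{as}$ and $\w{asb}=0$ hold, as do their images under permutations of $u,v,w$.
\end{itemize}

We parametrize the three cross ratios of the six-gluon amplitude by
\begin{equation}
\hat u=\frac{1-t^2}{D},\qquad \hat v=\frac{\xi\eta(1-t^2)}{D},\qquad \hat w=t^2,\qquad D=1+\xi\eta+t(\xi+\eta).
\end{equation}
In the OPE variables of Ref.~\cite{GMSV}, $t=1/\cosh\tau$, $\xi=e^{\sigma-i\varphi}$ and $\eta=e^{\sigma+i\varphi}$. The hexagon letters are cross ratios of six points on a line \cite{GSVV}, which we place at
\begin{equation}\label{points}
(z_1,\dots,z_6)=(\infty,\ \xi,\ 0,\ -t,\ \tilde\eta,\ -1/t),\qquad \tilde\zeta\equiv-\frac{1+t\zeta}{\zeta+t}.
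\end{equation}
The parity-preserving surface is $\xi=\eta$. On it, the kinematic map of Ref.~\cite{Antipodal} reads
\begin{equation}\label{map}
a=\frac{\xi+t}{\sqrt{1-t^2}},\quad b=\frac{1+t\xi}{\xi\sqrt{1-t^2}},\quad c=\frac{\sqrt{1-t^2}}{t},\quad
d=\frac1{t\xi},\quad e=\frac{\xi}{t},\quad f=\frac{tD}{\xi(1-t^2)}.
\end{equation}
Let $\hat{\mathcal E}$ be the BDS-like normalized MHV amplitude, and let $z_{ij}=z_i-z_j$, with indices modulo six.
\begin{itemize}
\item[(ii)] \emph{Antipodal duality} \cite{Antipodal}. The symbol of $\cF$ is the reversed symbol of $\hat{\mathcal E}|_{\xi=\eta}$.
\item[(iii)] \emph{First entry and cluster adjacency} \cite{DFG,Cosmic}. The first entries of $\hat{\mathcal E}$ are $\hat u=z_{12}z_{45}/(z_{14}z_{25})$ and its cyclic images. Letters $z_{ij}$ and $z_{kl}$ are never adjacent if $ij$ and $kl$ are crossing diagonals of the hexagon.
\end{itemize}

On $\xi=\eta$, the M\"obius map $\zeta\mapsto\tilde\zeta$ exchanges $z_i$ and $z_{i+3}$, so every cross ratio is invariant under $i\to i+3$. Up to signs,
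\begin{equation}
a^2=\frac{z_{24}z_{15}}{z_{12}z_{45}},\qquad d^2=\frac{z_{36}^2z_{12}z_{45}}{z_{23}z_{56}z_{34}z_{16}},
\end{equation}
and the shift $i\to i+1$ generates the other letters. Each diagonal occurs in just one letter. If we extend $c(\cdot)$ to words in the $\w z_{ij}$ using the reversed symbol of $\hat{\mathcal E}$, averaging over $i\to i+3$ therefore gives
\begin{equation}\label{dict}
\w a=\w z_{24}+\w z_{15},\quad \w b=\w z_{35}+\w z_{26},\quad \w c=\w z_{13}+\w z_{46},\quad
\w d=\w z_{36},\quad \w e=\w z_{14},\quad \w f=\w z_{25}.
\end{equation}

\subsection{Input from the operator product expansion}

The remainder functions start at two loops. At symbol level they are defined by
\begin{equation}
\hat{\mathcal E}=\exp\big(g^2\hat{\mathcal E}^{(1)}+\hat R\big),\qquad \cF=\exp\big(g^2\cF^{(1)}+R\big),
\end{equation}
where $\hat{\mathcal E}^{(1)}$ is the sum of $\mathrm{Li}_2(1-1/\hat u)$ and its cyclic images. The operation $\Disc_t$ removes the first entry of a symbol and multiplies by its order of vanishing at $t=0$, and similarly for other variables. We write $\Box=\xi\partial_\xi\,\eta\partial_\eta=\frac14(\partial_\sigma^2+\partial_\varphi^2)$ and $S(\beta)=\psi(1+\beta)-\psi(1)$.
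\begin{itemize}
\item[(iv)] \emph{Hexagon OPE} \cite{AGMSV,GMSV,DDH}. For $L\geq2$ we have $\Disc_t^L\hat R^{(L)}=0$, and
\begin{equation}\label{ope}
\Box\,\Disc_t^{L-1}\hat R^{(L)}=\gamma_+^{L-1}\,\frac{t\eta}{D}+\gamma_-^{L-1}\,\frac{t\xi}{D}.
\end{equation}
Here $\gamma_\pm$ multiplies the Fourier mode $e^{in\varphi+2i\nu\sigma}$ by the one-loop anomalous dimension $2S(\pm\frac n2+i\nu)+2S(\pm\frac n2-i\nu)$.
\item[(v)] \emph{Form factor OPE} \cite{STW,DGMW}. For $L\geq2$ we have $\Disc_u^LR^{(L)}=0$.
\end{itemize}
Eq.~\eqref{ope} is the usual formula for the leading discontinuity, acted on by $\Box$ so that the conformal blocks sum to rational functions. Its two terms describe self-dual and anti-self-dual gluon exchange. Their normalization is set by the one-loop identity
\begin{equation}\label{boxone}
\Box\,\hat{\mathcal E}^{(1)}=\frac{t(\xi+\eta)}{D}-1 .
\end{equation}

\section{Two-term relations}\label{sec:linear}

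A single $\w a$ can be moved freely through the interior of a final run of $\w f$'s:
\begin{equation}\label{twoterm}
c(\w X\,\w f^{\,j}\,\w a\,\w f^{\,n-j})=c(\w X\,\w{f}\,\w a\,\w f^{\,n-1}),\qquad 1\le j<n .
\end{equation}
This was conjectured in Ref.~\cite{Cai}, where it was checked through eight loops and traced to final-entry conditions for $n\le10$. That paper suggested looking for a general proof on the six-gluon side. We give one in appendix~\ref{app:two}, using (ii) and (iii).

\section{All-loop sequences}\label{sec:seq}

\subsection{Final runs}

The simplest sequence of Ref.~\cite{Cai} is $c_L(\w{af\dots f})=(-1)^L2^{2L-1}(2L-3)!!$. Its exponential generating function is a Gaussian, $\sum_n c(\w a\w f^{\,n+1})\,x^n/n!=-2e^{-2x^2}$. The same Gaussian governs every prefix. For any word $\w X$ of length $m\ge1$,
\begin{equation}\label{gauss}
\boxed{\ \sum_{n\ge0}c(\w X\,\w f^{\,n+1})\,\frac{x^n}{n!}=Q_{\w X}(x)\,e^{-2x^2},\qquad \deg Q_{\w X}\le m-1,\ }
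\end{equation}
where $Q_{\w X}$ is a polynomial with the parity of $m-1$. We prove this in appendix~\ref{app:gauss} from (i), (ii) and the first part of (iv).

Set $k=\lceil m/2\rceil$. Expanding eq.~\eqref{gauss} gives, for all $2L>m$,
\begin{equation}\label{dfact}
c_L(\w{Xf\dots f})=(-4)^{L-k}\,(2L-2k-1)!!\;P_{\w X}(L),\qquad \deg P_{\w X}\le k-1 .
\end{equation}
Indeed, with $i=L-k$, a term $x^{2r}$ of $Q_{\w X}$ contributes $(-2)^{-r}i(i-1)\cdots(i-r+1)$ to $P_{\w X}$, and a term $x^{2r+1}$ contributes $-\frac14(-2)^{-r}(i-1)\cdots(i-r)$.

Eq.~\eqref{dfact} is the ansatz of Ref.~\cite{Cai}. The sequences fitted there are thus valid at all loop orders, including those with $m=8$, for which the eight-loop data allowed no cross check.

\subsection{The leading coefficient}

The top coefficient of $Q_{\w X}$ can be computed without any bootstrap data. On power series $u(p,p')$, define
\begin{equation}\label{AB}
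Au=\frac{u(p,p')-u(0,p')}{p},\qquad Bu=\phi(p)\,u(0,p'),\qquad \phi(p)=\frac{1-e^{-p}}{p}.
\end{equation}
Let $A'$ and $B'$ act in the same way on $p'$, and put
\begin{equation}
(\rho_1,\dots,\rho_6)=(A,\ B,\ -A-B,\ -A'-B',\ B',\ A').
\end{equation}
We consider vectors $\mathbf u=\sum_{j=1}^6E_ju_j$ of such series, with unit vectors $E_j$, and the operators
\begin{equation}\label{Tij}
T_{ij}\mathbf u=(E_i-E_j)\,(\rho_ju_i-\rho_iu_j).
\end{equation}
Each letter is assigned a transfer matrix:
\begin{equation}\label{Tletters}
\begin{gathered}
T_{\w a}=T_{24}+T_{15},\qquad T_{\w b}=T_{35}+T_{26},\qquad T_{\w c}=T_{13}+T_{46}+B+B'-2,\\
T_{\w d}=T_{36},\qquad T_{\w e}=T_{14},\qquad T_{\w f}=T_{25}.
\end{gathered}
\end{equation}
For $\w X=\w x_1\cdots\w x_m$, define the rational number
\begin{equation}\label{theta}
\boxed{\ \vartheta_{\w X}=(u_2-u_5)\big|_{p=p'=0}\,,\qquad \mathbf u=T_{\w x_m}\cdots T_{\w x_1}(E_3-E_4).\ }
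\end{equation}
Only finitely many Taylor coefficients of $\phi$ enter. In appendix~\ref{app:lead} we show that eq.~\eqref{ope} implies
\begin{equation}\label{lead}
Q_{\w X}(x)=(-2)^m\,\vartheta_{\w X}\,x^{m-1}+\text{lower powers}.
\end{equation}
Equivalently, the coefficient of $L^{k-1}$ in $P_{\w X}$ is
\begin{equation}
\lambda_{\w X}=(-2)^k\,\vartheta_{\w X}\quad(m\text{ odd}),\qquad \lambda_{\w X}=\tfrac12(-2)^k\,\vartheta_{\w X}\quad(m\text{ even}).
\end{equation}

For example, take $\w X=\w{caa}$ and write $\phi'=\phi(p')$. The three letters produce in turn
\begin{equation}
(E_3-E_4)(\phi+\phi'-2),\qquad (E_2-E_4)\,\phi\,(\phi'-1),\qquad (E_2-E_4)\,\phi\,(\phi'-1-A'\phi'),
\end{equation}
so $\vartheta_{\w{caa}}=1/2$.

Ref.~\cite{Cai} displays six fitted polynomials, normalized as $c_L=(-4)^{L-4}(2L-9)!!\,p_L$. Our prediction for the coefficient of $L^3$ in $p_L$ is $(-8)^{4-k}\lambda_{\w X}$. Table~\ref{tab} shows that all six agree. The last two rows test eq.~\eqref{theta} against seven-loop information.

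\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccl}
\toprule
$\w X$ & $\vartheta_{\w X}$ & $(-8)^{4-k}\lambda_{\w X}$ & $p_L$ from Ref.~\cite{Cai}\\
\midrule
$\w{aa}$ & $0$ & $0$ & $0$\\
$\w{caa}$ & $1/2$ & $128$ & $32(L-2)(2L-5)(2L-7)$\\
$\w{caaa}$ & $2/3$ & $256/3$ & $\frac{16}{3}(4L-9)(2L-5)(2L-7)$\\
$\w{ccaaaa}$ & $-7/20$ & $-56/5$ & $-\frac45(2L-7)(7L^2+22L-140)$\\
$\w{cccccaa}$ & $-1/6$ & $-8/3$ & $-\frac83(L-4)(L^2-47L+135)$\\
$\w{aeeeaaa}$ & $-163/360$ & $-326/45$ & $-\frac2{45}(163L^3-2220L^2+15977L-36660)$\\
\bottomrule
\end{tabular}
\caption{Values of eq.~\eqref{theta}, evaluated by hand, and the predicted coefficient of $L^3$ in the fitted polynomials.}\label{tab}
\end{table}

The remaining $k-1$ coefficients of $P_{\w X}$ are fixed by the loop orders $\lfloor m/2\rfloor+1\le L\le m-1$. The eleven-loop results of Ref.~\cite{He} therefore determine every sequence with $m\le12$, although we have not extracted these polynomials.

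\subsection{Initial runs}

The growing run can also be placed at the front. For any word $\w Y$ of length $m\geq1$, assumptions (i) and (v) give
\begin{equation}\label{initial}
\sum_{j\ge0}c(\w a^{j+2}\,\w Y)\,\frac{y^j}{j!}=V_{\w Y}(y)\,e^{-4y^2}+W_{\w Y}(y)\,e^{-y^2},
\end{equation}
where $V_{\w Y}$ and $W_{\w Y}$ are polynomials of degree at most $m$. Thus $c_L(\w{a\dots aY})$ is a double factorial times a combination of $(-8)^L$ and $(-2)^L$ with polynomial coefficients. The first Gaussian is absent if $\w Y$ starts with $\w b$ or $\w c$. The sequence $\w{a\dots af}$ of Ref.~\cite{Cai} is the case $\w Y=\w f$, in which the second Gaussian is absent.

\subsection{Two runs}

When both runs grow, the degree bounds from the two ends of the word can leave only the leading coefficients. These are known from eq.~\eqref{theta}, and we find the exact identity
\begin{multline}\label{bessel}
\sum_{j,n\ge0}\Big[2^{-j}c(\w a^{j+1}\w f^{\,n+1})-(1-2^{-j})\,c(\w a^{j}\,\w b\,\w f^{\,n+1})\Big]\frac{y^jx^n}{j!\,n!}\\
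=-2\,e^{-2x^2-2xy-y^2}\,I_0\big(\sqrt{8xy}\big),
\end{multline}
where $I_0$ is the modified Bessel function. At $y=0$ it gives $c_L(\w{af\dots f})$. At $x=0$, the zero-suffix rule of Ref.~\cite{Cai} removes the second term and leaves $c_L(\w{a\dots af})=(-1)^L2^{3L-2}(2L-3)!!$. The two basic sequences of that paper are therefore the two edges of one formula. Eqs.~\eqref{initial} and \eqref{bessel} are proven in appendix~\ref{app:gauss}.

\section{Recursion relations}\label{sec:rec}

The $(k-1)$-th finite difference of $P_{\w X}$ is the constant $(k-1)!\,\lambda_{\w X}$. By eq.~\eqref{dfact}, every word $\w X$ then obeys, for all $L\ge m$,
\begin{multline}\label{rec}
\sum_{j=0}^{k-1}\binom{k-1}{j}\frac{4^j\,(2L-2k-1)!!}{(2L-2k-2j-1)!!}\;c_{L-j}(\w{Xf\dots f})\\
=-\tfrac12(k-1)!\,\lambda_{\w X}\;c_{L-k+1}(\w{af\dots f}).
\end{multline}
For three-letter prefixes this becomes
\begin{equation}
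c_L(\w{Xf\dots f})=(20-8L)\,c_{L-1}(\w{Xf\dots f})-2\vartheta_{\w X}\,c_{L-1}(\w{af\dots f}).
\end{equation}
Eq.~\eqref{theta} gives $\vartheta_{\w{caa}}=\frac12$, $\vartheta_{\w{cab}}=-\frac12$ and $\vartheta_{\w{cdb}}=-1$, which reproduces the three relations of this type in Ref.~\cite{Cai}. The universal term $-8L$ noticed there also follows, since eq.~\eqref{dfact} implies $c_L/c_{L-1}=-8L+O(1)$ for every nonzero sequence.

Taking $m=L$ in eq.~\eqref{rec} determines every $L$-loop coefficient of a word ending in $L$ letters $\w f$ from lower loop orders. The fitted ansatz reached only words ending in $L+1$ of them.

Our method also applies to the leading discontinuity of the $\mathrm{tr}\,\phi^3$ form factor, whose symbol has two letters $\w A$ and $\w C$. From results through ten loops, Dixon and Li \cite{DL} observed that its normalized coefficients $\hat c$ satisfy
\begin{equation}\label{DLrec}
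\hat c(\w{XCA}^n)=2\,\hat c(\w{XA}^n)-\hat c(\w X)\sum_{j=0}^n\binom nj\frac{(-1)^{n-j}\,2^{j+1}}{(j+1)!}.
\end{equation}
In appendix~\ref{app:phi3} we derive this at all loop orders from their OPE integral.

\section{Conclusions and future work}\label{sec:concl}

We have shown that the all-loop sequences of the three-gluon form factor follow from the OPE of its antipodal dual, for prefixes of any length. The leading coefficient of each sequence is given by eq.~\eqref{theta}, and each sequence obeys the recursion \eqref{rec}. The OPE of the form factor itself yields a second class of sequences, and the two expansions together give eq.~\eqref{bessel}.

These results are conditional on (i)--(v). In particular, antipodal duality remains a conjecture, tested through eleven loops. The lower coefficients of $Q_{\w X}$ also still require bootstrap data. They correspond to subleading logarithms in the hexagon OPE, and it would be valuable to find transfer matrices for them too.

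Ref.~\cite{Cai} found that the words ending in $\w f^{L+1}$, together with the other constraints used there, leave one free parameter at each of $L=3,\dots,7$. Eq.~\eqref{rec} at $m=L$ and eq.~\eqref{bessel} supply further inhomogeneous equations at every loop order. We have not determined whether they fix this parameter.

\appendix

\section{A proof of the two-term relations}\label{app:two}

Write $\w W\doteq\w W'$ if $c(\w{XW})=c(\w X\w W')$ for all $\w X$. Such a relation may be multiplied from the left by any word. We use four facts:
\begin{itemize}
\item $\sum_{j\neq i}\w z_{ij}=0$, because all letters are cross ratios;
\item $\w z_{ij}$ and $\w z_{kl}$ commute for four distinct indices, by integrability;
\item products of crossing diagonals vanish, by (iii);
\item $\w z_{i,i+2}\doteq0$ and $\w z_{i,i+1}\doteq\w z_{i+3,i+4}$, also by (iii).
\end{itemize}
They are invariant under the shift $i\to i+1$, which maps $\w f\to\w d\to\w e\to\w f$. Hence any consequence may be shifted as well.

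Let $\w y_i=\w z_{i-1,i+1}-\w z_{i+2,i+4}$, so that $\w y_{i+3}=-\w y_i$. Adding the sum rules at $i=1,\dots,6$ with signs $({+}{-}{+}{+}{-}{+})$, and then with alternating signs, gives
\begin{equation}
\w z_{16}+\w z_{34}=\w f-\w c-\w d-\w e,\qquad \w y_3-\w y_4+\w y_5=0 .
\end{equation}
The first equation implies $2\w z_{16}\doteq2\w z_{34}\doteq\w f-\w d-\w e$, and so
\begin{equation}\label{half}
\w f(\w z_{16}+\w z_{34})=\w f^2,\qquad 2\w z_{16}\w f^{\,j}\doteq2\w z_{34}\w f^{\,j}\doteq\w f^{\,j+1}\quad(j\ge1).
\end{equation}

We start at length two. From $\w z_{24}\w z_{16}=\w z_{16}\w z_{24}\doteq0$ and $\w z_{24}\w d=0$ we get
\begin{equation}\label{fe}
\w z_{24}\w f\doteq\w z_{24}\w e .
\end{equation}
Its shifts by one and by four give $\w y_4\w d\doteq\w y_4\w f$. Since $\w y_5\w f=0$, it follows that $\w y_3\w f=\w y_4\w f\doteq\w y_4\w d$. Thus $\w y_3\w f$ is unchanged by a shift, whereas three shifts reverse its sign. Therefore $\w y_3\w f\doteq0$, and after two shifts $\w y_5\w e\doteq0$.

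Next, the sum rule at $i=6$ gives $\w z_{16}\w e=-(\w z_{46}+\w z_{56})\w e$. Here $\w z_{24}\w z_{46}\w e\doteq\w z_{24}\w z_{13}\w e=0$, and $2\w z_{56}\w e\doteq\w e^2$ by a shift of eq.~\eqref{half}. Multiplying eq.~\eqref{fe} by $2\w z_{16}$ thus yields $\w z_{24}\w f^2\doteq-\w z_{24}\w e^2$. Subtracting its shift by three and using $\w y_4\w e=0$, we find $\w y_3\w f^2\doteq-\w y_3\w e^2=\w y_5\w e^2$. As $\w f\w y_5=0$, this gives $\w f\w y_3\w f^2\doteq0$.

Combining these results with eq.~\eqref{half},
\begin{equation}
\w f^2\w z_{24}\w f\doteq\w f\,\w z_{16}\w z_{24}\w f+\w f\,\w z_{34}\w z_{15}\w f
\doteq\tfrac12\,\w f(\w z_{24}+\w z_{15})\w f^2\doteq\w f\,\w z_{24}\w f^2 .
\end{equation}
Now multiply by $(2\w z_{16})^{j-1}$, which commutes with both $\w f$ and $\w z_{24}$. The result is $\w f^2\w z_{24}\w f^{\,j}\doteq\w f\,\w z_{24}\w f^{\,j+1}$. Adding its shift by three gives $\w f^2\w a\w f^{\,j}\doteq\w f\w a\w f^{\,j+1}$ for all $j\ge1$, and iterating gives eq.~\eqref{twoterm}.

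\section{A proof of the Gaussian forms}\label{app:gauss}

In this appendix, products and exponentials of symbols are shuffle products. Let $\partial_{\w x}$ remove a final letter $\w x$ and annihilate all other words. This is a derivation of the shuffle product, so the exponential of any linear combination of the $\partial_{\w x}$ is an automorphism.

\paragraph{Final runs.}
Reversal respects shuffles. By (ii), we can therefore write $\cF=\exp(g^2\cF^{(1)}+\hat R)$, where $\hat R$ now denotes the reversed symbol on $\xi=\eta$. Reading off the powers of $t$ in eq.~\eqref{map}, $\Disc_t$ becomes
\begin{equation}
\delta=\partial_{\w f}-\partial_{\w c}-\partial_{\w d}-\partial_{\w e}.
\end{equation}
By (i), $\w f(\w f-\w c-\w d-\w e)^n=\w f^{\,n+1}$. Hence the coefficient of $\w X$ in $\partial_{\w f}e^{x\delta}\cF$, at $g=1$, is the left-hand side of eq.~\eqref{gauss}.

From eq.~\eqref{oneloop}, $e^{x\delta}\cF^{(1)}=\cF^{(1)}+4x\,\w c-2x^2$. With $\hat R_x=e^{x\delta}\hat R$, we obtain
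\begin{equation}\label{master}
\partial_{\w f}e^{x\delta}\cF=e^{-2g^2x^2}\,\Big[-2g^2(\w a+\w b)+\partial_{\w f}\hat R_x\Big]\,
\exp\Big(4g^2x\,\w c+g^2\cF^{(1)}+\hat R_x\Big).
\end{equation}
By (iv), the order-$g^{2\ell}$ term of the square bracket has degree at most $\ell-1$ in $x$. That of the last exponential has degree at most $\ell$. Every term $g^{2\ell}x^j\,\w X$ in their product thus has $j\le\ell-1$. Counting weights gives $2\ell=m+j+1$. Together these imply $j\le m-1$ and $j\equiv m-1 \pmod 2$, which proves eq.~\eqref{gauss}.

The terms with $j=m-1$ must saturate both degree bounds. At $g=1$ their sum is
\begin{equation}\label{top}
\exp(4x\,\w c)\;\partial_{\w f}\Big[\cF^{(1)}+\sum_{L\ge2}\frac{x^{L-1}}{(L-1)!}\,\delta^{L-1}\hat R^{(L)}\Big].
\end{equation}

\paragraph{Initial runs.}
The operation $\Disc_u$ removes the first letter with the weights in $\w r=\w a-\frac12\w s-\w d$. Eq.~\eqref{oneloop} gives $e^{y\Disc_u}\cF^{(1)}=\cF^{(1)}+2y\,\w d-y^2$. We repeat the argument above with $R$ in place of $\hat R$ and (v) in place of (iv), removing an initial $\w a$ instead of a final $\w f$. For $\w Y$ of length $m$, the result is
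\begin{equation}\label{mirror}
\sum_{j\ge0}c(\w r^j\w a\,\w Y)\,\frac{y^j}{j!}=\bar Q_{\w Y}(y)\,e^{-y^2},\qquad \deg\bar Q_{\w Y}\le m-1 .
\end{equation}
By (i), $\w r^j\w a=(\w a-\frac12\w s)^j\w a$. Also $\w{as}(\w b+\w c)=0$, so that $\w a\w s^2=\w a^2\w s$. Induction on $j$ then gives
\begin{equation}\label{rja}
\w r^j\w a=\w a^{j+1}-(1-2^{-j})\,\w a^j\w s .
\end{equation}
In particular, $\w r^j\w{as}=2^{-j}\w a^{j+1}\w s$ and $\w r^j\w a(\w b+\w c)=\w a^{j+1}(\w b+\w c)$. Since $\w a=\w s-(\w b+\w c)$, eq.~\eqref{initial} follows, with
\begin{equation}
V_{\w Y}(y)=\bar Q_{\w{sY}}(2y),\qquad W_{\w Y}(y)=-\bar Q_{(\w b+\w c)\w Y}(y).
\end{equation}

\paragraph{Two runs.}
By eq.~\eqref{rja} and $\w{cf}=0$, the square bracket in eq.~\eqref{bessel} is $c(\w r^j\w a\,\w f^{\,n+1})$. Let $\Omega(x,y)$ be the left-hand side of eq.~\eqref{bessel} multiplied by $e^{2x^2+y^2}$. Eqs.~\eqref{gauss} and \eqref{mirror} give
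\begin{equation}
\Omega=e^{y^2}\sum_jQ_{\w r^j\w a}(x)\,\frac{y^j}{j!}=e^{2x^2}\sum_n\bar Q_{\w f^{n+1}}(y)\,\frac{x^n}{n!}.
\end{equation}
The first expression contains $x^ny^j$ only for $n\le j$, and the second only for $j\le n$. Only $n=j$ survives, so by eq.~\eqref{lead},
\begin{equation}
\Omega=-2\sum_j\vartheta_{\w r^j\w a}\,\frac{(-2xy)^j}{j!}.
\end{equation}

From eqs.~\eqref{Tij} and \eqref{Tletters}, $T_{\w a}^{j+1}(E_3-E_4)=(E_2-E_4)\,h_j$, where $h_j=\phi\,(1-A'-B')^j1$. Applying one more $T_{\w a}$, $T_{\w b}$ or $T_{\w c}$ and evaluating as in eq.~\eqref{theta} gives $-A'h_j$, $A'h_j$ or $0$ at the origin, respectively. Hence $\vartheta_{\w a^j\w s}=0$ for $j\ge1$.

Moreover $A+B=e^{-p}Ae^{p}$, so $(A+B)^n1$ equals $1/n!$ at $p=0$. We conclude that
\begin{equation}
\vartheta_{\w r^j\w a}=\vartheta_{\w a^{j+1}}=\sum_{n=0}^j\binom jn\frac{(-1)^n}{n!}.
\end{equation}
Up to a sign, these values of the Laguerre polynomials also appear in Ref.~\cite{DL}. Summing over $j$ gives $\Omega=-2e^{-2xy}\sum_n(2xy)^n/n!^2$, which is eq.~\eqref{bessel}.

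\section{Derivation of the transfer matrices}\label{app:lead}

We write eq.~\eqref{top} as a one-dimensional integral and then differentiate it. The treatment of the anomalous dimension as a convolution follows Ref.~\cite{GMSV}. Kernels similar to ours occur in the multi-Regge formula of Ref.~\cite{Pennington}. The last step is the standard differentiation of integrals of Knizhnik-Zamolodchikov type \cite{SV}.

Put $\mu=-2x$. The factor $D$ occurs only in the letter $f$ of eq.~\eqref{map}, so $\partial_{\w f}$ corresponds to $\Disc_D$. By eqs.~\eqref{ope} and \eqref{boxone}, the expression \eqref{top} is the reversed symbol, on $\xi=\eta$, of
\begin{equation}\label{H}
2\,c^{-2\mu}\,\Disc_DH,\qquad\text{where}\qquad \Box H=e^{-\mu\gamma_+/2}\,\frac{t\eta}{D}.
\end{equation}
The factor of two accounts for the $\gamma_-$ term, which is related by $\xi\leftrightarrow\eta$. The constant in eq.~\eqref{boxone} and the kernel of $\Box$ play no role, because they produce no branch point at $D=0$.

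\paragraph{The kernels.}
Define $K$ and $\tilde K$ on $0<r<1$ by
\begin{equation}\label{kernels}
\int_0^1dr\,r^{\beta-1}K(r)=\frac{e^{-\mu S(\beta)}}{\beta},\qquad
\int_0^1dr\,r^{\beta-1}\tilde K(r)=\frac{e^{-\mu S(\beta-1)}}{\beta}.
\end{equation}
The limit of large $\beta$ shows that both behave as $(1-r)^\mu e^{\mu\psi(1)}/\Gamma(1+\mu)$ near $r=1$. The constant factor equals one up to zeta values.

Let $K_0=K$ and $K_n(r)=\int_1^rK_{n-1}\,d\ln r$. Each integration multiplies the Mellin transform by $-1/\beta$. In this appendix we restore $\mu$ in eq.~\eqref{AB} by setting $\phi(p)=(1-e^{-\mu p})/p=\sum_n\phi_np^n$. Since $S(\beta)-S(\beta-1)=1/\beta$, the transform of $-(1-r)\,dK/dr$ is
\begin{equation}\label{shift}
e^{-\mu S(\beta-1)}-e^{-\mu S(\beta)}=\phi(-1/\beta)\,\frac{e^{-\mu S(\beta)}}{\beta}.
\end{equation}
Thus
\begin{equation}\label{ode}
dK_0=\sum_{n\ge0}\phi_nK_n\,d\ln(1-r),\qquad dK_n=K_{n-1}\,d\ln r\quad(n\geq1).
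\end{equation}
The left-hand side of eq.~\eqref{shift} is also the transform of $-r(1-r)\,d\tilde K/dr$, and it equals $\phi(1/\beta)\,e^{-\mu S(\beta-1)}/\beta$. So $\tilde K$ obeys the system \eqref{ode} in the variable $1/r$, and $\tilde K(r)$ has the same symbol as $K(1/r)$.

\paragraph{The discontinuity.}
We work order by order in $t$ and $\mu$, so that $D=0$ becomes $\xi\eta=-1$. At each order in $t$, the source $t\eta/D$ is a finite sum of terms $\eta^n(\xi\eta)^q/(1+\xi\eta)^N$. The Fourier representation of such a term has the form
\begin{equation}
\int\frac{d\beta}{2\pi i}\,\frac{\pi\,P(\beta)}{\sin\pi\beta}\,\xi^{-\beta}\eta^{-\beta'},\qquad \beta=\frac n2-i\nu,\qquad\beta'=\beta-n,
\end{equation}
with a polynomial $P$. On this mode $\Box=\beta\beta'$, and the reflection formula for $\psi$ gives
\begin{equation}
\tfrac12\gamma_+=S(\beta)+S(-\beta')=S(\beta)+S(\beta'-1)+\pi\cot\pi\beta .
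\end{equation}

We simplify the integral for $H$ in two steps. First, we move the contour to the right until $\beta$ and $\beta'$ have positive real parts. The residues crossed are monomials times powers of logarithms, which are regular at $\xi\eta=-1$.

Second, the singularity at $\xi\eta=e^{i\pi}$ comes from the end $\mathrm{Im}\,\beta\to+\infty$ of the contour. There $\cot\pi\beta=-i+O(e^{-2\pi\,\mathrm{Im}\beta})$, and the integral of the correction converges in a neighborhood of the singular point. The cotangent therefore only multiplies the discontinuity by $e^{i\pi\mu}$, which does not affect the symbol.

What remains is the product of the two transforms \eqref{kernels}, at $\beta$ and $\beta'$ respectively. Inserting their integral representations and resumming in $t$, we find, up to this phase and terms regular at $D=0$,
\begin{equation}
H=\int^1\frac{dr}{r}\int^1\frac{d\tilde r}{\tilde r}\;K(r)\,\tilde K(\tilde r)\,\frac{t\eta'}{D(\zeta,\eta')},\qquad \zeta=\frac{\xi}{r},\qquad \eta'=\frac{\eta}{\tilde r}.
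\end{equation}
The lower limits are immaterial, since the singularity comes from the corner $r=\tilde r=1$.

The discontinuity is given by the residue at $\eta'=\tilde\zeta$, in the notation of eq.~\eqref{points}. This leaves the one-form $t\,d\zeta/[\zeta(\zeta+t)]$. The boundaries $r=1$ and $\tilde r=1$ become $\zeta=z_2$ and $\zeta=z_5$. Hence, at symbol level,
\begin{equation}\label{euler}
\Disc_DH=-\int_{z_2}^{z_5}K(\xi/\zeta)\,K(\tilde\zeta/\eta)\;d\ln\frac{\zeta-z_3}{\zeta-z_4}.
\end{equation}
The sign is fixed at $\mu=0$. There the right-hand side is $-\ln(ab)$ on $\xi=\eta$, in agreement with $\partial_{\w f}\cF^{(1)}=-2(\w a+\w b)$.

\paragraph{The symbol.}
Set $z_0=\zeta$, $r=\xi/\zeta$ and $r'=\tilde\zeta/\eta$. Up to signs,
\begin{equation}
r=\frac{z_{01}z_{23}}{z_{03}z_{12}},\quad 1-r=\frac{z_{02}z_{13}}{z_{03}z_{12}},\quad
r'=\frac{z_{06}z_{45}}{z_{04}z_{56}},\quad 1-r'=\frac{z_{05}z_{46}}{z_{04}z_{56}},\quad
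c^2=\frac{z_{13}z_{46}}{z_{34}z_{16}}.
\end{equation}
To a series $u=\sum u_{nn'}p^np'^{\,n'}$ we associate the function $[u]=c^{-2\mu}\sum u_{nn'}K_n(r)K_{n'}(r')$. By eq.~\eqref{ode}, differentiating the first kernel gives $[Au]\,d\ln r+[Bu]\,d\ln(1-r)$, and likewise for the second. Therefore
\begin{equation}
d[u]=\sum_{j=1}^6[\rho_ju]\,d\ln z_{0j}+[(B-\mu)u]\,d\ln z_{13}+[(B'-\mu)u]\,d\ln z_{46}+\dots,
\end{equation}
where the dots involve only the sides $z_{i,i+1}$ of the hexagon.

For a vector $\mathbf u$ with $\sum_ju_j=0$, define the M\"obius-invariant integral
\begin{equation}
I[\mathbf u]=\sum_j\int_{z_2}^{z_5}[u_j]\;d\ln z_{0j}.
\end{equation}
By eq.~\eqref{euler}, the quantity \eqref{H} is $-2I[E_3-E_4]$.

We differentiate for large $\mathrm{Re}\,\mu$, where the boundary terms vanish, and then continue in $\mu$. The identity $d\ln z_{0i}\wedge d\ln z_{0j}=d\ln z_{ij}\wedge(d\ln z_{0j}-d\ln z_{0i})$ gives
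\begin{equation}
dI[\mathbf u]=\sum_{i<j}I[T_{ij}\mathbf u]\,d\ln z_{ij}+I[(B-\mu)\mathbf u]\,d\ln z_{13}+I[(B'-\mu)\mathbf u]\,d\ln z_{46}+\dots.
\end{equation}
The sides do not enter the dictionary \eqref{dict}. On $\xi=\eta$, the coefficient of $d\ln a$ is therefore $I[T_{\w a}\mathbf u]$, and likewise for the other five letters, with $2$ replaced by $2\mu$ in $T_{\w c}$.

Differentiation removes the last hexagon entry, which is the first letter of the reversed word. So the coefficient of $\w x_1\cdots\w x_m$ in the reversed symbol is the weight-zero part of $I[T_{\w x_m}\cdots T_{\w x_1}(E_3-E_4)]$.

In the integral of $K_nK_{n'}\,d\ln z_{0j}$, the term of order $\mu^\ell$ has weight $\ell+n+n'+1$. Negative powers of $\mu$ come only from the simple endpoint poles, for $j=2$ and $j=5$. Weight zero thus requires $\ell=-1$ and $n=n'=0$, and the two poles are $1/\mu$ and $-1/\mu$. The weight-zero part of $I[\mathbf u]$ is then $(u_2-u_5)|_{p=p'=0}/\mu$.

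By weight counting, the coefficient of a word of length $m$ is proportional to $\mu^{m-1}$, so it equals $\mu^{m-1}\vartheta_{\w X}$. The coefficient of $\w X$ in eq.~\eqref{top} is thus $-2(-2x)^{m-1}\vartheta_{\w X}$. This is eq.~\eqref{lead}.

\section{A proof of the recursion for $\mathrm{tr}\,\phi^3$}\label{app:phi3}

In this appendix, $A$ and $C$ are the letters of Ref.~\cite{DL}, which obey $C=1+A$ in the collinear limit $T\to0$. Summing eq.~(21) of that paper over loop orders and dividing by its tree-level value gives
\begin{equation}
W=(1+A)\int_{\mathrm{Re}\,\beta=1/2}\frac{d\beta}{2\pi i}\,\frac{\pi\,\Lambda(\beta)}{\sin\pi\beta}\,A^{-\beta},\qquad
\Lambda(\beta)=e^{\kappa[\psi(\beta)+\psi(1-\beta)-2\psi(1)]},
\end{equation}
with $\kappa=2g^2\ln T$. The numbers $\hat c$ are the symbol coefficients of $(C^2/A)^\kappa\,W$ at $\kappa=1$, where the prefactor removes the one-loop term.

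In the term with the explicit factor of $A$, shift $\beta\to\beta+1$ and use $\Lambda(\beta+1)=e^{2\kappa/\beta}\Lambda(\beta)$. Restoring the contour crosses only $\beta=0$, which contributes a polynomial in $\ln A$ at each order in $\kappa$. Modulo such polynomials, the factor $1+A$ is therefore replaced by $1-e^{2\kappa/\beta}$ under the integral.

Each factor of $-1/\beta$ is an integration against $d\ln A$, and $d\ln A/(1+A)=d\ln(A/C)$. With products now denoting concatenation, the symbol thus obeys
\begin{equation}
W\simeq W\,(\w A-\w C)\,\frac{1-e^{-2\kappa\w A}}{\w A},\qquad\text{that is,}\qquad
W\simeq-W\,\w C\,\frac{e^{2\kappa\w A}-1}{\w A},
\end{equation}
where $\simeq$ means equality up to words containing only $\w A$. At $\kappa=1$, the coefficients of $W$ then satisfy
\begin{equation}
c_W(\w{XCA}^j)=-\frac{2^{j+1}}{(j+1)!}\,c_W(\w X).
\end{equation}
Shuffling with $(C^2/A)^\kappa$ amounts to the substitution $\w A\to\w A-1$, $\w C\to\w C+2$ in the argument of $c_W$. Expanding the suffix $(\w C+2)(\w A-1)^n$ gives eq.~\eqref{DLrec}.

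\end{document}
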